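\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}

\title[On incidences with translates of a hyperbola]
{On incidences with translates of a hyperbola: a short proof of the
Rudnev--Wheeler bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short, self-contained proof of the theorem of Rudnev and
Wheeler on incidences between a Cartesian product $A\times A$ and a set $H$
of translates of the hyperbola $xy=-1$. In characteristic $p$ the argument
yields the stronger bound $14|A|^{4/3}|H|^{2/3}+4|H|+48|A|^2|H|/p$, which up
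to constants is a case of a recent theorem of Le Quang-Ham. It begins with
Lewko's interpolation method. The simplification is that the part of that
method based on factorisation and B\'ezout's theorem is replaced by counting
the zeros of one Wronskian in one variable.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ denotes the characteristic of a field $\F$, with $p=\infty$
and $1/p=0$ in characteristic zero. A pair $h=(a,b)\in\F^2$ stands for the
translate
\begin{equation}\label{e:def}
y=a+\frac1{b-x}
\end{equation}
of the hyperbola $xy=-1$. Given a finite point set $P\subset\F^2$ and a
finite set $H$ of translates, let $\I(P,H)$ count the pairs
$(q,h)\in P\times H$ with $q$ on $h$. For finite $A\subset\F$ put
$$
\sigma(A,H):=\I(A\times A,H).
$$
As usual, $X\ll Y$ and $X=O(Y)$ mean that $X\leqslant CY$ for an absolute
constant $C$.

Since $x$ determines $y$ in \eqref{e:def}, one always has
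$\sigma(A,H)\leqslant|A||H|$. Over the reals, estimates of
Szemer\'edi--Trotter type, going back to \cite{SST}, give
$\sigma(A,H)\ll|A|^{4/3}|H|^{2/3}+|H|$. Over $\F_p$, Bourgain \cite{Bo}
obtained an inexplicit power saving on the trivial bound, and Shkredov
\cite{Sh} an explicit one when $H$ is a Cartesian product. Rudnev and
Wheeler then proved the following statement, which is the subject of this
note.

\begin{theorem}[{Rudnev--Wheeler \cite[Theorem 1.3]{RW}}]\label{th:RW}
Let $A\subset\F$ and $H$ be finite, with $|A|<\sqrt p$ and $|H|>|A|$.
Assume that no horizontal or vertical line contains more than $M$ of the
pairs $(a,b)\in H$. Put
$$
M_1=\begin{cases}M,&|H|\leqslant|A|^{3/2},\\
|H|^{2/11}|A|^{8/11},&\text{otherwise},\end{cases}
\qquad
M_2=\begin{cases}M,&|H|\leqslant|A|^{4/3},\\
|H|^{3/22}|A|^{9/11},&\text{otherwise}.\end{cases}
$$
Then
\begin{align}
\sigma(A,H)&\ll|A|^{1/2}|H|+|A|^{6/5}|H|^{4/5}M_1^{1/10},\label{e:RW1}\\
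\sigma(A,H)&\ll|A|^{3/4}|H|
+|A|^{11/10}|H|^{17/20}\bigl(M_2^{1/10}+|H|^{1/15}\bigr).\label{e:RW2}
\end{align}
For $H=B\times B$, estimate \eqref{e:RW2} holds with $|H|^{1/16}$ in place of
the expression in parentheses.
\end{theorem}

Their proof composes hyperbolae in the M\"obius group. It needs the
point-line theorem of Stevens and de Zeeuw \cite{SdZ}, which descends from
the work of Guth and Katz \cite{GK}, together with two non-commutative energy
bounds, a distance estimate from \cite{MPPRS} and a sum-product estimate used
in \cite{Sh}.

In 2026 Lewko \cite{Le} and, independently, Miao and Xie \cite{MX} proved
the Szemer\'edi--Trotter theorem for lines in positive characteristic; Yu
\cite{Yu} compares and refines the two arguments. Le Quang-Ham extended
Lewko's method to algebraic families. Two translates \eqref{e:def} share at
most two points, so his result specialises as follows.

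\begin{theorem}[{Le Quang-Ham \cite[Theorem 1.1]{LQH}, special case}]
\label{th:LQH}
For all finite $P$ and $H$,
$$
\I(P,H)\ll(|P||H|)^{2/3}+|P|+|H|+\frac{|P||H|}{p}.
$$
\end{theorem}

None of these results is used below. Theorem \ref{th:RW} will be deduced in
full from the next inequality, which is proved from scratch.

\begin{theorem}\label{th:main}
For every finite $A\subset\F$ and every finite set $H$ of translates,
\begin{equation}\label{e:main}
\sigma(A,H)\leqslant14|A|^{4/3}|H|^{2/3}+4|H|+\frac{48|A|^2|H|}{p}.
\end{equation}
\end{theorem}

Apart from the constants, \eqref{e:main} follows from Theorem \ref{th:LQH}.
The contribution of this note is therefore the proof, which needs only a
dimension count, the chain rule, and the fact that a nonzero polynomial in
one variable has no more zeros than its degree.

\smallskip
Here is how the proof is built, and where its ideas come from. The hyperbolae
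through a point form a curve in the $(a,b)$-plane. These curves are lifted to
three dimensions and placed in the zero set of a polynomial $\Phi$ of low
degree in the new variable. Many derivatives of $\Phi$ along the lifted
curves must then vanish on the whole line above each rich hyperbola. This
much is Lewko's idea, with points and curves interchanged. The lifting also
appears in \cite{MX}, and the version for curves in \cite{LQH}.

The arguments in \cite{Le,MX,LQH} conclude with a B\'ezout-type estimate. For
this the polynomial has to be made squarefree, and the factors it shares with
its derivative have to be identified and handled separately. All of that is
avoided here. Taking $\Phi$ of least degree, as in the proofs of the joints
theorem by Kaplan, Sharir and Shustin \cite{KSS} and by Quilodr\'an
\cite{Qu}, gives one lifted curve on which the partial derivatives
$\Phi_a,\Phi_b$ do not both vanish identically. By identity \eqref{e:key}
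below, each hyperbola through the corresponding point forces a zero of high
order in their Wronskian along that curve. So the point lies on few
hyperbolae and can be deleted. The count of zeros is the classical bound on
the ramification of a rational function, familiar from the Mason--Stothers
theorem \cite{St}.

A two-page proof of the theorem for lines has also appeared \cite{Two}. I
have not seen its argument, and make no claim of priority for the method in
the case of lines. The theorem for lines does not apply directly to the
curves \eqref{e:def}, and substituting it for \cite{SdZ} in \cite{RW} still
leaves the composition and energy arguments to be carried out.

\smallskip
Lastly, \eqref{e:main} also covers large subsets of $\F_p$. There
$|A|\leqslant p$, so
$$
\frac{|A|^2|H|}{p}\leqslant\frac{|A|^{5/4}|H|}{p^{1/4}}
\leqslant\frac{|A|^{9/8}|H|}{p^{1/8}},
$$
and the deduction in Section \ref{s:proof} gives the two $\F_p$ statements of
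\cite[Theorem 1.4]{RW} as well. The separate estimate over the reals in that
theorem is not considered here.

\section{Some applications}

Two questions from \cite[Section 2]{RW} illustrate the bounds. Both
corollaries can also be read off, up to constants, from Theorem \ref{th:LQH},
and neither is needed later.

\begin{cor}
Let $p\neq2$, $\lambda\in\F\setminus\{0\}$, and let $P\subset\F^2$ be finite
with $|P|\leqslant(p/12)^{3/2}$. At most $32|P|^{4/3}$ pairs
$(x,y),(x',y')\in P$ satisfy $(x-x')^2-(y-y')^2=\lambda$.
\end{cor}

\begin{proof}
In the coordinates $X=x+y$, $Y=(y-x)/\lambda$ the equation reads
$(X-X')(Y-Y')=-1$. One is thus counting incidences between $|P|$ points and
$|P|$ translates. For nonempty $P$, use Theorem \ref{th:inc} below with
$e=\lceil|P|^{1/3}\rceil$ and $d=\lceil3|P|^{2/3}\rceil\leqslant4|P|^{2/3}$.
\end{proof}

\begin{cor}
If $|A|<\sqrt p$, the equation $(a_1+a_2)(a_3+a_4)=1$ has $O(|A|^{8/3})$
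solutions in $A^4$.
\end{cor}

\begin{proof}
The equation says that $(-a_1,a_3)$ lies on the translate $(-a_4,a_2)$. Apply
Theorem \ref{th:main} to the set $A\cup(-A)$ and $H=(-A)\times A$.
\end{proof}

\section{Incidence bound for translates of the hyperbola}

The core of the argument does not need the point set to be a product.

\begin{theorem}\label{th:inc}
Let $d,e$ be integers with $1\leqslant e\leqslant d\leqslant p/3$. If
$3|P|\leqslant de$, then for every finite set $H$ of translates
$$
\I(P,H)\leqslant4e|H|+\frac{6d}{e}|P|.
$$
\end{theorem}

The proof uses one fact about polynomials in a single variable, proved in
Section \ref{s:wr}.

\begin{lemma}\label{l:wr}
Let $d,e$ be as above, and let $f,g\in\F[t]$ have degree less than $3d$ and
not both be zero. Then there are at most $6d/e$ elements $\tau\in\F$ such
that $(t-\tau)^{e+1}$ divides $f+\tau^2g$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:inc}]
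Fix $d,e$ and induct on $|P|+|H|$, the case of empty $P$ being trivial. If
some hyperbola contains at most $4e$ points of $P$, or some point lies on at
most $6d/e$ hyperbolae of $H$, delete it and apply the induction hypothesis.
So assume that every $h\in H$ contains more than $4e$ points of $P$. It is
enough to find a point of $P$ on at most $6d/e$ hyperbolae.

\smallskip
\emph{Choosing the point.} To $q=(x,y)$ attach the curve
$$
\gamma_q(t)=\Bigl(y-\frac1t,\;x+t,\;\frac1t\Bigr)
$$
in the space with coordinates $(a,b,u)$. By \eqref{e:def}, $q$ lies on $h$
exactly when
\begin{equation}\label{e:lift}
\gamma_q(\tau)=(h,1/\tau)\quad\text{for some }\tau\in\F\setminus\{0\}.
\end{equation}
In this relation any two of $q,h,\tau$ determine the third.

Let $V$ be the space of polynomials in $\F[a,b,u]$ whose degrees in $a,b,u$
are less than $d,d,e$ respectively. For $G\in V$ the Laurent polynomial
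$G\circ\gamma_q$ involves only the powers $t^i$ with $-2d<i<d$. Requiring all
its coefficients to vanish, for all $q\in P$, imposes fewer than
$3d|P|\leqslant d^2e=\dim V$ linear conditions. Hence there is a nonzero
$\Phi\in V$ with
$$
\Phi\circ\gamma_q=0\qquad\text{for all }q\in P.
$$
Choose one of least total degree. It cannot be a polynomial in $u$ alone, so,
as $d<p$, one of the partial derivatives $\Phi_a,\Phi_b$ is a nonzero element
of $V$ of smaller degree. By minimality there is $q_0\in P$ for which
$$
f:=\Phi_a\circ\gamma_{q_0},\qquad g:=\Phi_b\circ\gamma_{q_0}
$$
are not both zero. This will be the required point.

\smallskip
\emph{Using the rich hyperbolae.} Put
$$
D=u^2\partial_a+\partial_b-u^2\partial_u.
$$
For every polynomial $G$ and every $q$, the chain rule gives
\begin{equation}\label{e:chain}
(G\circ\gamma_q)'=(DG)\circ\gamma_q.
\end{equation}
Thus $(D^j\Phi)\circ\gamma_q=0$ for all $j\geqslant0$ and $q\in P$. By
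\eqref{e:lift}, for each $h\in H$ the polynomial $(D^j\Phi)(h,u)\in\F[u]$ has
more than $4e$ distinct roots, one for each point of $P$ on $h$. But $D$
raises the degree in $u$ by at most two, so for $j\leqslant e+1$ this
polynomial has degree at most $e-1+2(e+1)\leqslant4e$. Therefore
\begin{equation}\label{e:line}
(D^j\Phi)(h,u)=0\ \text{ in }\F[u]
\qquad(h\in H,\ 0\leqslant j\leqslant e+1).
\end{equation}

\smallskip
\emph{Counting the hyperbolae through $q_0$.} The coefficients of $D$ do not
involve $a$ or $b$, so $D$ commutes with $\partial_a$ and $\partial_b$.
Applying $u^2\partial_a+\partial_b=D+u^2\partial_u$ to $D^j\Phi$ yields
\begin{equation}\label{e:key}
u^2D^j\Phi_a+D^j\Phi_b=D^{j+1}\Phi+u^2\partial_uD^j\Phi.
\end{equation}
Let $h\in H$ pass through $q_0$, say $\gamma_{q_0}(\tau)=(h,1/\tau)$, and
evaluate \eqref{e:key} at this point for $0\leqslant j\leqslant e$. The
right-hand side vanishes, by \eqref{e:line} and its derivative in $u$. By
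\eqref{e:chain}, the left-hand side is $\tau^{-2}f^{(j)}(\tau)+g^{(j)}(\tau)$.

So $f+\tau^2g$ and its first $e$ derivatives vanish at $t=\tau$. By the
product rule the same is true of the polynomial $t^{2d}(f+\tau^2g)$, which is
then divisible by $(t-\tau)^{e+1}$ because $e<p$. Different hyperbolae
through $q_0$ have different values of $\tau$. Lemma \ref{l:wr}, applied to
the polynomials $t^{2d}f$ and $t^{2d}g$, shows that there are at most $6d/e$
of them.
\end{proof}

\section{Proof of Theorems \ref{th:RW}, \ref{th:main}}\label{s:proof}

Write $n=|A|$ and $m=|H|$. Both may be assumed positive.

\begin{proof}[Proof of Theorem \ref{th:main}]
Set
$$
e=\bigl\lceil2n^{4/3}m^{-1/3}+12n^2/p\bigr\rceil,
\qquad d=\lceil3n^2/e\rceil.
$$
If $e\leqslant n$, then $e\leqslant d\leqslant4n^2/e\leqslant p/3$, and
Theorem \ref{th:inc} with $P=A\times A$ gives
$$
\sigma(A,H)\leqslant4em+24n^4/e^2.
$$
If $e>n$, the same inequality follows from $\sigma(A,H)\leqslant nm$. Finally,
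$$
4em\leqslant8n^{4/3}m^{2/3}+48n^2m/p+4m,
\qquad 24n^4/e^2\leqslant6n^{4/3}m^{2/3},
$$
and adding these proves \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:RW}]
As $n^2<p$, estimate \eqref{e:main} gives
$\sigma(A,H)\ll m+n^{4/3}m^{2/3}$. The term $m$ is at most the first term in
each of \eqref{e:RW1} and \eqref{e:RW2}. As $m>n$,
$$
n^{4/3}m^{2/3}\leqslant n^{6/5}m^{4/5}\leqslant n^{11/10}m^{9/10}
=n^{11/10}m^{17/20}\cdot m^{1/20}.
$$
The first inequality proves \eqref{e:RW1}, since $M_1\geqslant1$. The second
proves \eqref{e:RW2} and its form for $H=B\times B$, since
$m^{1/20}\leqslant m^{1/16}\leqslant m^{1/15}$.
\end{proof}

\section{The Wronskian bound}\label{s:wr}

\begin{proof}[Proof of Lemma \ref{l:wr}]
Let $T$ be the set of elements $\tau$ in question.

Suppose first that $f,g$ are linearly dependent. Write $f=\alpha\psi$ and
$g=\beta\psi$, where $\psi\neq0$ has degree less than $3d$ and
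$\alpha,\beta\in\F$ are not both zero. At most two elements $\tau$ satisfy
$\alpha+\beta\tau^2=0$, and every other $\tau\in T$ is a zero of $\psi$ of
order greater than $e$. Hence $|T|\leqslant2+3d/e\leqslant6d/e$.

Otherwise consider $W=f'g-fg'$, which has degree less than $6d$ and is
unchanged when a constant multiple of $g$ is added to $f$. Choose $c\in\F$ so
that the nonzero polynomials $f+cg$ and $g$ have different degrees $i$ and
$j$. The coefficient of $t^{i+j-1}$ in $W$ is $i-j$ times the product of
their leading coefficients. Since $0<|i-j|<3d\leqslant p$, it follows that
$W\neq0$. For $\tau\in T$,
$$
W=(f+\tau^2g)'g-(f+\tau^2g)g'
$$
is divisible by $(t-\tau)^e$. Thus $e|T|\leqslant\deg W<6d$.
\end{proof}

\end{document}
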